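\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the largest sum-free subset of an order-convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every down-set, and more generally every order-convex set, has a largest sum-free subset of the form $U\setminus(U+U)$. In $\RR^d$, this expresses its volume exactly as the value of an optimal transport problem. We also prove a sharp Brunn--Minkowski inequality for the cube: among sets $A_1,A_2\subset[0,1]^d$ of given volumes, diagonal half-spaces minimize the volume of $(A_1+A_2)\cap[0,1]^d$. The recent determination by Keevash and Lim of the sum-free density of the cube follows at once, without computer assistance. We further deduce that every down-set has at least this sum-free density, with equality only for boxes. Finally, we settle their problem on planar convex sets. A strip is optimal when the set is order-convex, but there is a convex quadrilateral in which no union of parallel strips is optimal.
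\end{abstract}

\section{Introduction}

A set in an abelian group is \emph{sum-free} if it contains no solution of $x+y=z$. We write $|K|$ for the size of a finite set, or the volume of a subset of $\RR^d$. Let $\SF(K)$ be the supremum of $|S|$ over all (measurable) sum-free $S\subseteq K$, and let $\tau(K):=|K|-\SF(K)$.

Aydinian and Cameron asked for $\SF(K)$ when $K$ is the lattice cube; see \cite{C05} and \cite[Problem~6]{G100}. Put $Q:=[0,1]^d$ and
\[H_r:=\{x\in Q:\ones^Tx\geq r\},\qquad c_d:=\max_{u\geq0}|H_u\setminus H_{2u}|.\]
The slabs $H_u\setminus H_{2u}$ are sum-free. That $c_d$ is the limiting density of the largest sum-free subset of $\{1,\dots,n\}^d$ was shown by Elsholtz and Rackham \cite{ER17} for $d=2$, by Lepsveridze and Sun \cite{LS23} for $d=3,4$, and by Keevash and Lim \cite{KL26} for all $d$. The last proof combines a joint mixability theorem for slices of the cube with estimates for their volumes, which are checked by computer up to dimension $200$. Ghosal and Tsarev \cite{GT26} have since solved the problem for $[-1,1]^d$.

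These arguments depend on the particular shape of the cube. Keevash and Lim asked what happens for other regions, and observed that in high dimensions slabs need not be optimal. We answer this for a class that includes every down-set, convex or not, in every dimension.

\begin{defn}
A \emph{cone} in an abelian group is a set $C$ with $C+C\subseteq C$ and $C\cap(-C)=\{0\}$. In $\RR^d$ we also require $C$ to be closed and convex, with non-empty interior. Write $x\preceq y$ if $y-x\in C$. A set $K\subseteq C$ is \emph{order-convex} if $x,z\in K$ and $x\preceq y\preceq z$ imply $y\in K$. A set $U\subseteq K$ is an \emph{up-set of $K$} if $K\cap(U+C)=U$. A \emph{down-set} is an order-convex set containing $0$, for the cone $\RR_{\geq0}^d$.
\end{defn}

Other examples of order-convex sets are boxes in the positive orthant and the set of symmetric matrices with spectrum in $[0,1]$. Our main result reduces the sum-free problem in any such set to a problem about sumsets.

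\begin{thm}\label{thm:main}
Let $K$ be a finite order-convex set in an abelian group, or a compact order-convex set in $\RR^d$. Then
\begin{equation}\label{eq:main}
\SF(K)=\max_{U\subseteq K}\big(|U|-|(U+U)\cap K|\big),
\end{equation}
where $U$ is Borel in the second case. The maximum is attained by an up-set $U$ of $K$, and $U\setminus(U+U)$ is then a largest sum-free subset of $K$. In the second case, $\SF(nK\cap\ZZ^d)=\SF(K)n^d+O(n^{d-1})$.
\end{thm}

The sumset problem turns out to be a linear program. Let $d\geq2$, let $K\subset\RR^d$ be compact and order-convex, and choose coordinates with $e_d\in C$. Then
\[K=\{(x,t):x\in B,\ g(x)\leq t\leq h(x)\},\]
where $B\subset\RR^{d-1}$ is the projection of $K$. Let $\Omega:=\{(x,y):x,y,x+y\in B\}$. For a measure $\pi$ on $\Omega$, let $\pi_1,\pi_2,\pi_+$ be its images under $x$, $y$ and $x+y$. Call $\pi$ a \emph{plan} if both $\pi_1+\pi_2$ and $\pi_+$ are at most Lebesgue measure.

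\begin{thm}\label{thm:dual}
With this notation,
\[\SF(K)=|K|-\max_{\text{plans }\pi}\int_\Omega\big(h(x+y)-g(x)-g(y)\big)_+\,d\pi(x,y).\]
\end{thm}

For the cube we solve the sumset problem explicitly, for two arbitrary sets.

\begin{thm}\label{thm:BM}
Let $r,s\in[0,d]$, and let $A_1,A_2\subseteq Q$ be Borel sets with $|A_1|=|H_r|$ and $|A_2|=|H_s|$. Then
\[|(A_1+A_2)\cap Q|\geq|H_{r+s}|.\]
\end{thm}

Equality holds for $A_1=H_r$ and $A_2=H_s$. When $r+s\leq1$, the statement is a case of the complemented Brunn--Minkowski inequality \cite{KT14,MR14}, in which the upper faces of the cube play no role. Bollob\'as and Leader \cite{BL96} solved a related problem for down-sets in a grid, where the extremal sets are quite different.

Theorems~\ref{thm:main} and~\ref{thm:BM} immediately give the theorem of Keevash and Lim, with the same error term. Together with Theorem~\ref{thm:dual}, they show that their constant is a universal lower bound.

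\begin{thm}\label{thm:box}
Let $d\geq2$ and let $K\subset\RR^d$ be a compact down-set of positive volume. Then $\SF(K)\geq c_d|K|$, with equality if and only if $K$ is a box $\prod_i[0,\ell_i]$ up to a null set.
\end{thm}

Keevash and Lim \cite[Problem~5.2]{KL26} asked whether every bounded convex $K\subset\RR^2$ has a largest sum-free subset of the form $K\cap L^{-1}(T)$, with $L:\RR^2\to\RR$ linear and $T\subset\RR$ sum-free. The answer is yes for order-convex sets, but no in general.

\begin{thm}\label{thm:plane}
\begin{enumerate}
\item If a convex body $K\subset\RR^2$ is order-convex for some cone, then $\SF(K)=|K\cap L^{-1}([1,2))|$ for some linear map $L$.
\item There is a convex quadrilateral $K\subset\RR^2$, not containing the origin, in which no set $K\cap L^{-1}(T)$ with $L$ linear and $T$ sum-free has area $\SF(K)$.
\end{enumerate}
\end{thm}

Our proofs use compressions, as in \cite{BL91}. The obstacle is that compressions do not preserve sum-freeness. We get around it by compressing the summands only, while keeping the original set as a fixed list of forbidden sums. Two ideas come from earlier work: the reflection $x\mapsto z-x$ in the box below a point $z$ of the set, used in \cite{ER17}, and the linear program on one-dimensional fibers, with dual solutions given by couplings, introduced in \cite{LS23} and developed in \cite{KL26}. The program in those papers is a relaxation, whereas ours has separate variables for summands and sums and is exact.

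\section{Compression}

Call a set \emph{order sum-free} if it contains no $x,y,z$ with $x+y\preceq z$.

\begin{lem}\label{lem:compress}
Let $K$ be finite and order-convex, and let $S\subseteq K$ be sum-free. Then there is an order sum-free $A\subseteq K$ with $|A|=|S|$.
\end{lem}
\begin{proof}
Let $D:=K\cap(S-C)$, which is order-convex. Consider the sets $A\subseteq D$ with
\begin{equation}\label{eq:avoid}
|A|=|S|,\qquad (A+A)\cap S=\emptyset.
\end{equation}
One such set is $S$. Choose one that maximizes $\sum_{x\in A}|\{y\in D:y\preceq x\}|$.

We claim that $A$ is an up-set of $D$. Suppose instead that $p\in A$ and $p+v\in D\setminus A$ for some $v\in C\setminus\{0\}$. Each coset of $\ZZ v$ that meets $D$ does so in a progression with difference $v$, which we call a fiber. Form $A'$ by moving the elements of $A$ to the top of each fiber. This strictly increases our sum, so it is enough to show that $A'$ satisfies \eqref{eq:avoid}.

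Suppose that $x,y\in A'$ and $z=x+y\in S$. Write $x=x_0+iv$ and $y=y_0+jv$, where $x_0,y_0$ are the lowest points of their fibers. Then the fiber of $x$ has at most $i$ points outside $A$, and the fiber of $y$ has at most $j$. For $0\leq k\leq i+j$, the points
\[x_0+kv,\qquad y_0+(i+j-k)v\]
lie in $C$ and sum to $z$. Thus the first lies between $x_0$ and $z$, and the second between $y_0$ and $z$, so both are in $D$. There are $i+j+1$ values of $k$, so for one of them both points are in $A$. This contradicts \eqref{eq:avoid} and proves the claim.

Now suppose that $x,y,w\in A$ and $x+y\preceq w$. Choose $z\in S$ with $w\preceq z$. Then $y\preceq z-x\preceq z$, so $z-x\in D$, and the claim gives $z-x\in A$. Hence $z\in A+A$, again contradicting \eqref{eq:avoid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any $U\subseteq K$, the set $U\setminus(U+U)$ is sum-free and has size at least $|U|-|(U+U)\cap K|$. Conversely, let $A\subseteq K$ be order sum-free and put $U:=K\cap(A+C)$. Then $(U+U)\cap K\subseteq U\setminus A$, so
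\[|A|\leq|U\setminus(U+U)|=|U|-|(U+U)\cap K|.\]
With Lemma~\ref{lem:compress}, this proves the finite case.

Now let $K\subset\RR^d$ be compact. For $X\subseteq K$, put $\widehat X:=(X+C)\cap(X-C)$. This is an order-convex subset of $K$, and it is order sum-free if $X$ is. The boundaries of $X\pm C$ are Lipschitz graphs in the direction of any fixed interior vector of $C$, with a Lipschitz constant independent of $X$. Hence every order-convex $X\subseteq K$ has null boundary and satisfies
\begin{equation}\label{eq:count}
|X\cap n^{-1}\ZZ^d|=|X|n^d+O(n^{d-1}),
\end{equation}
uniformly in $X$. In particular we may assume that $|K|>0$.

Let $m_n:=\SF(K\cap n^{-1}\ZZ^d)$. By Lemma~\ref{lem:compress}, this is attained by an order sum-free set $A_n$, and \eqref{eq:count} gives
\[m_n\leq|\widehat{A_n}|n^d+O(n^{d-1})\leq\SF(K)n^d+O(n^{d-1}).\]
A compact sum-free subset of $\inte K$ has a sum-free open neighbourhood in $K$. By inner regularity, $\SF(K)\leq\liminf m_n/n^d$. Therefore $|\widehat{A_n}|\to\SF(K)$.

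Let $A$ be a Hausdorff limit of a subsequence of the compact sets $\widehat{A_n}$. Then $|A|\geq\SF(K)$, and $z-x-y\notin\inte C$ for all $x,y,z\in A$. The latter property passes to $\widehat A$. It follows that $S:=\inte\widehat A$ is order sum-free, and $|S|=\SF(K)$. The first paragraph now proves \eqref{eq:main}, with $U=K\cap(S+C)$, which is $\sigma$-compact. Finally, \eqref{eq:count} applied to $S$ gives $m_n\geq\SF(K)n^d-O(n^{d-1})$.
\end{proof}

\section{Sumsets in the cube}

Let $F_d(r):=|Q\setminus H_r|$. This is an increasing bijection from $[0,d]$ to $[0,1]$, and $F_d(d-r)=|H_r|$. We prove Theorem~\ref{thm:BM} in a symmetric form.

\begin{defn}
A triple $(D_1,D_2,D_3)$ of Borel subsets of $Q$ is a \emph{cover} if, whenever $x_1,x_2,x_3\in Q$ sum to $\ones$, we have $x_i\in D_i$ for some $i$.
\end{defn}

\begin{prop}\label{prop:cover}
Every cover satisfies $\sum_iF_d^{-1}(|D_i|)\geq d$.
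\end{prop}

The only coupling we need is the following one-dimensional one; see Wang and Wang \cite{WW16}.

\begin{lem}\label{lem:mix}
If the lengths of three intervals satisfy the triangle inequality, then there are random variables, uniform on the respective intervals, whose sum is constant.
\end{lem}
\begin{proof}
Translate the intervals to be $[-\ell_i,\ell_i]$. Choose $w_1,w_2,w_3\in\RR^3$ with lengths $\ell_i$ and sum zero, and let $\theta$ be uniform on the unit sphere. By Archimedes' theorem, $\langle w_i,\theta\rangle$ is uniform on $[-\ell_i,\ell_i]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover} for $d\leq2$]
Let $d=1$ and suppose that $\sum_i|D_i|<1$. Choose $x_3\in[0,1]\setminus D_3$ with $x_3<1-|D_1|-|D_2|$. The interval $[0,1-x_3]$ is not covered by $D_1$ and $1-x_3-D_2$, which is a contradiction.

Let $d=2$, and let $a_i(x)$ be the length of the fiber of $D_i$ over $x\in[0,1]$. By the case $d=1$,
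\begin{equation}\label{eq:fibers}
a_1(x_1)+a_2(x_2)+a_3(x_3)\geq1\quad\text{whenever }x_1+x_2+x_3=1.
\end{equation}
If the proposition fails, there are $r_i>0$ with sum $2$ and $|D_i|<F_2(r_i)$. Recall that $F_2(r)=r^2/2$ and $F_2(2-r)=1-r^2/2$ for $r\leq1$.

Suppose that every $r_i\leq1$. Then the $r_i$ satisfy the triangle inequality, so there are $X_i$ uniform on $[0,r_i]$ with $\sum_iX_i=\sum_ir_i/2=1$. Taking expectations in \eqref{eq:fibers} gives the contradiction
\[1\leq\sum_i|D_i|/r_i<\sum_ir_i/2=1.\]
Otherwise, say $r_3>1$, so that $t:=r_1+r_2<1$. Apply \eqref{eq:fibers} to $(r_1z/t,\,r_2z/t,\,1-z)$ and integrate over $z\in[0,1]$. We obtain the contradiction
\[1\leq\frac t{r_1}|D_1|+\frac t{r_2}|D_2|+|D_3|<\frac{tr_1}2+\frac{tr_2}2+1-\frac{t^2}2=1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover} for $d\geq3$]
Let $J$ be a set of $k\in\{1,2\}$ coordinates. The \emph{$J$-compression} of $D\subseteq Q$ replaces each section $D_w\subseteq[0,1]^J$, obtained by fixing the other coordinates to be $w$, with
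\[\{y\in[0,1]^J:\ones^Ty\leq F_k^{-1}(|D_w|)\}.\]
This preserves volume. It does not increase $\int_D\ones^Tx\,dx$, and strictly decreases it unless $D$ changes only by a null set.

Compressing all three sets of a cover gives a cover. Indeed, if $w_1+w_2+w_3=\ones$, then the sections $(D_i)_{w_i}$ form a cover in dimension $k$, so their three thresholds sum to at least $k$. If $y_1+y_2+y_3=\ones$, then $\sum_i\ones^Ty_i=k$, so some $\ones^Ty_i$ is at most its threshold.

The compressed set is closed under decreasing any coordinate in $J$, and under decreasing any other coordinate for which $D$ had this property. Thus compressing in $\{1\},\dots,\{d\}$ in turn produces down-sets, and compressions preserve down-sets. Taking the closure of a down-set does not change its volume. So there is a cover by closed down-sets with the given volumes.

The family of such covers is compact in the Hausdorff metric. To see this, note that being a cover by closed sets is preserved under limits, and that if closed down-sets converge to $D$, then their indicators converge to $1_D$ off the null set $\partial D$. We may therefore choose a member of the family minimizing $\sum_i\int_{D_i}\ones^Tx\,dx$.

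Each $D_i$ now agrees almost everywhere with its $\{j,k\}$-compression, for all $j\neq k$. Hence $(\partial_j-\partial_k)1_{D_i}=0$ in the sense of distributions on the open cube. As the cube is convex, $1_{D_i}$ is almost everywhere a function of $\ones^Tx$. Since $D_i$ is a down-set, it equals $Q\setminus H_{r_i}$ up to a null set, where $r_i=F_d^{-1}(|D_i|)$.

If $\sum_ir_i<d$, choose $\lambda_i>r_i/d$ with sum $1$. Then $\lambda_i\ones\in D_i$ for some $i$. So $D_i$ contains $[0,\lambda_i]^d$, which meets $H_{r_i}$ in positive volume. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
We may assume that $r+s<d$ and, by inner regularity, that $A_1,A_2$ are $\sigma$-compact. The sets $Q\setminus A_1$, $Q\setminus A_2$ and $Q\cap(\ones-A_1-A_2)$ form a cover. By Proposition~\ref{prop:cover}, the third has volume at least $F_d(d-r-s)=|H_{r+s}|$.
\end{proof}

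We can now treat all boxes in the positive orthant. The case $p=0$ below, with the last assertion of Theorem~\ref{thm:main}, is the main theorem of \cite{KL26}.

\begin{cor}\label{cor:cube}
If $K=\prod_i[p_i,q_i]$ with $0\leq p_i<q_i$, then $\tau(K)=(1-c_d)\prod_i(q_i-2p_i)_+$.
\end{cor}
\begin{proof}
If $U\subseteq Q$ and $|U|=|H_u|$, then $|U|-|(U+U)\cap Q|\leq|H_u|-|H_{2u}|\leq c_d$. So $\SF(Q)=c_d$ by \eqref{eq:main}, and scaling the coordinates gives the case $p=0$.

In general, \eqref{eq:main} says that $\tau(K)$ is the minimum of $|K\setminus U|+|(U+U)\cap K|$. This is zero if some $q_i\leq2p_i$. Otherwise, put $P:=\prod_i[0,q_i-2p_i]$. Only points of $p+P$ can be summands of a point of $K$, so we may assume that $U$ contains all other points of $K$. Writing $U\cap(p+P)=p+V$, we are minimizing $|P\setminus V|+|(V+V)\cap P|$. Thus $\tau(K)=\tau(P)$.
\end{proof}

\section{The dual program}

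Keep the notation of Theorem~\ref{thm:dual}, and put $\kappa(x,y):=(h(x+y)-g(x)-g(y))_+$. As $K$ is compact, $\Omega$ is compact and $\kappa$ is upper semicontinuous. For a bounded Borel function $f$ on $\Omega$, let $\mathcal P(f)$ be the value of the program
\begin{align*}
\text{minimize }&\int_B(a+b)\\
\text{subject to }&a(x)+a(y)+b(x+y)\geq f(x,y)\text{ for all }(x,y)\in\Omega,
\end{align*}
over Borel functions $a,b:B\to[0,\infty)$.

\begin{lem}\label{lem:primal}
We have $\tau(K)=\mathcal P(\kappa)$.
\end{lem}
\begin{proof}
If $a,b$ are feasible, then $\{(x,t):x\in B,\ g(x)+a(x)<t<h(x)-b(x)\}$ is sum-free. Thus $\tau(K)\leq\mathcal P(\kappa)$.

Conversely, let $U$ be the $\sigma$-compact up-set found in the proof of Theorem~\ref{thm:main}. Let $a(x)$ and $b(x)$ be the lengths of the fibers over $x$ of $K\setminus U$ and $(U+U)\cap K$. Then $\int_B(a+b)=\tau(K)$, and it remains to check feasibility.

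Let $(x,y)\in\Omega$, and suppose that $\kappa=\kappa(x,y)>a(x)+a(y)$. For $0\leq t\leq\kappa$, we have
\[(x,g(x))\preceq(x,g(x)+t)\preceq(x+y,\,g(x)+g(y)+t)\preceq(x+y,h(x+y)),\]
so all these points lie in $K$. The same holds with $x$ and $y$ exchanged. As $U$ is an up-set, it contains $(x,g(x)+t)$ for $a(x)<t\leq\kappa$, and $(y,g(y)+t)$ for $a(y)<t\leq\kappa$. Hence $(U+U)\cap K$ contains $(x+y,\,g(x)+g(y)+t)$ for $a(x)+a(y)<t\leq\kappa$. This gives $b(x+y)\geq\kappa-a(x)-a(y)$.
\end{proof}

The rest is the standard duality argument for marginal problems (compare \cite{K84}).

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
For any plan $\pi$ and feasible $a,b$, we have
\begin{equation}\label{eq:weak}
\int\kappa\,d\pi\leq\int a\,d(\pi_1+\pi_2)+\int b\,d\pi_+\leq\int_B(a+b).
\end{equation}
So it suffices to find a plan with $\int\kappa\,d\pi\geq\mathcal P(\kappa)$.

Choose continuous functions $f_k$ decreasing to $\kappa$. The functional $\mathcal P$ is sublinear and monotone. By the Hahn--Banach theorem, there is a linear functional $\pi^k\leq\mathcal P$ on the continuous functions on $\Omega$ with $\pi^k(f_k)=\mathcal P(f_k)\geq\mathcal P(\kappa)$. Since $\mathcal P(f)=0$ for $f\leq0$, it is a positive measure. Testing it on $a(x)+a(y)$ and $b(x+y)$ for continuous $a,b\geq0$ shows that it is a plan.

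Let $\pi$ be a weak limit of a subsequence of the $\pi^k$. It is a plan, and $\int f_j\,d\pi\geq\liminf_k\pi^k(f_k)\geq\mathcal P(\kappa)$ for each $j$. Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
For a down-set we have $g=0$ and $\kappa(x,y)=h(x+y)$. Let $\pi$ be an optimal plan and let $K_t:=\{x:(x,t)\in K\}$. The restriction of $\pi$ to $\{x+y\in K_t\}$ is a plan for $K_t\times[0,1]$. Hence
\begin{equation}\label{eq:slice}
\tau(K)=\int h\,d\pi_+=\int_0^\infty\pi_+(K_t)\,dt\leq\int_0^\infty\tau(K_t\times[0,1])\,dt.
\end{equation}
Applying this in the coordinates $d,d-1,\dots,2$ in turn leaves only boxes. Corollary~\ref{cor:cube} then gives $\tau(K)\leq(1-c_d)|K|$, with equality for a box.

Suppose that equality holds for $K$. Then, for any two coordinates, it holds for $P\times[0,1]^{d-2}$ for almost every section $P\subset\RR^2$ of $K$ in those coordinates. We claim that any such $P$ is a rectangle up to a null set.

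If not, apply \eqref{eq:slice} to $P\times[0,1]^{d-2}$ in the second coordinate. We find one plan $\pi$ and two values $0<\ell<\ell'$ such that the restrictions of $\pi$ are optimal for both $B_\ell\times[0,1]$ and $B_{\ell'}\times[0,1]$, where $B_\ell:=[0,\ell]\times[0,1]^{d-2}$.

Let $u$ attain $c_d$. Since $F_d'$ is symmetric and unimodal, the derivative of $|H_u\setminus H_{2u}|$ shows that $d/4<u<d/2$. Define
\[\alpha_\ell(x):=u-x_1/\ell-x_2-\dots-x_{d-1},\qquad\beta_\ell:=1-u-\alpha_\ell,\]
so that $\alpha_\ell(x)+\alpha_\ell(y)+\beta_\ell(x+y)=1$. Let $[t]$ denote the nearest point of $[0,1]$ to $t$. Then $a=[\alpha_\ell]$ and $b=[\beta_\ell]$ are feasible for $B_\ell\times[0,1]$. They are the lengths of the fibers below and above the optimal slab, so equality holds in \eqref{eq:weak}. Thus $\pi_+$ is Lebesgue measure on $B_\ell\cap\{\beta_\ell>0\}$, and
\begin{equation}\label{eq:tight}
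[\alpha_\ell(x)]+[\alpha_\ell(y)]+[\beta_\ell(x+y)]=1
\end{equation}
for $\pi$-almost all $(x,y)$ with $x+y\in B_\ell$. The same holds for $\ell'$.

Since $0<2u-1<d-1$, the set $Z:=\{z\in B_\ell:0<\beta_\ell(z)<1,\ \beta_{\ell'}(z)<0\}$ has positive volume, so $\pi_+(Z)>0$. If $x+y\in Z$, then \eqref{eq:tight} forces $\alpha_\ell(x),\alpha_\ell(y)\geq0$. Also $x_1,y_1>0$ almost everywhere with respect to $\pi$. So $\alpha_{\ell'}(x)$ and $\alpha_{\ell'}(y)$ are positive, and their sum $1-\beta_{\ell'}(x+y)$ exceeds $1$. This violates \eqref{eq:tight} for $\ell'$ and proves the claim.

Finally, let $O:=\inte K$. Suppose that $x$, $x+se_i$ and $x+te_j$ lie in $O$, where $i\neq j$ and $s,t>0$. A small generic positive translation moves them into a section that is a rectangle up to a null set. It follows that $x+se_i+te_j\in O$. Hence the length of the fiber of $O$ in direction $e_i$ through a point does not change as the point moves in $O$ parallel to any axis. These lengths are therefore constant, and $O$ is a box.
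\end{proof}

\section{Convex sets in the plane}

\subsection{Optimality of strips}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(1)]
After a linear change of coordinates, $C=\RR_{\geq0}^2$ and $B=[x_0,x_1]$. The function $g$ is convex and $h$ is concave. If $x_1\leq2x_0$, then the strip $x_0\leq x<2x_0$ contains almost all of $K$, so assume that $x_1>2x_0$. Consider the convex function
\[E(m,s):=\int_B(mx+s-g(x))_+\,dx+\int_B(h(x)-mx-2s)_+\,dx.\]
The sum-free set $\{(x,y)\in K:s\leq y-mx<2s\}$ omits an area of at most $E(m,s)$ from $K$.

As $x_1>2x_0$, no non-zero $(m,s)$ satisfies $mx+s\leq0\leq mx+2s$ throughout $B$. So $E$ tends to infinity at infinity, and has a minimizer $(m,s)$. Since zero is a subgradient there, we obtain $\phi,\psi:B\to[0,1]$ with
\[\int\phi=2\int\psi,\qquad\int x\phi=\int x\psi.\]
Here $\phi$ is $1$ where $mx+s-g$ is positive and $0$ where it is negative, and $\psi$ is related in the same way to $h-mx-2s$.

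By convexity of $g$, either $\phi$ is almost everywhere the indicator of an interval, or $\phi$ is supported on an interval on which $g=mx+s$. In the latter case, replace $\phi$ by the indicator of a subinterval with the same mass and mean. Treat $\psi$ likewise. We now have intervals $I,J\subseteq B$ with $|I|=2|J|$ and $\int_Ix=\int_Jx$, and therefore
\[E(m,s)=\int_Jh-\int_Ig.\]

If $|J|=0$, then $E(m,s)=0$. Otherwise, the midpoint of $J$ is twice that of $I$. Lemma~\ref{lem:mix}, applied to $I,I,-J$, gives $X,Y$ uniform on $I$ with $X+Y$ uniform on $J$. Then $|J|$ times the law of $(X,Y)$ is a plan of value at least $E(m,s)$. In either case $\tau(K)\geq E(m,s)$, so our strip is optimal. It is non-empty, so $s>0$, and we take $L=(y-mx)/s$.
\end{proof}

For example, in the quarter of the unit disc the conditions on $I$ and $J$ hold with $m=-1$ and $s=\sqrt{8/17}$. Its largest sum-free subset thus has area $\arctan(3/5)$.

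\subsection{Estimates for unions of strips}

To prove Theorem~\ref{thm:plane}(2), we must bound all sets $K\cap L^{-1}(T)$. We use the following theorem of Freiman \cite{F92}; see also \cite[Theorem~1.1]{T18}.

\begin{thm}\label{thm:Freiman}
If $A\subseteq\{1,\dots,n\}$ is sum-free and $|A|\geq5n/12+2$, then either $A$ consists of odd numbers or $\min A\geq|A|$.
\end{thm}

For a non-empty compact sum-free set $T\subset\RR$, put
\[s:=\min_{t\in T}|t|>0,\qquad N(b):=|T\cap[0,b]|,\qquad G(b):=\min((b-s)_+,s).\]
Let $N^-$ be the function $N$ for $-T$. Both vanish for $b<0$.

\begin{lem}\label{lem:N}
The following hold for $N$, and hence also for $N^-$.
\begin{enumerate}
\item $N(b)\leq G(b)$ for $b\leq3s$, and $N(b)\leq5b/12$ for $b\geq3s$. In particular, $N(b)\leq b/2$ for $b\geq0$.
\item If $0\leq b_1\leq b_2$, and either $b_1=0$ or $b_2\geq3s$, then the average of $N(b)-5b/12$ on $[b_1,b_2]$ is at most $0$.
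\end{enumerate}
\end{lem}
\begin{proof}
The sets $T$ and $T+s$ are disjoint, so $T$ has measure at most $s$ in any interval of length $2s$. This gives the first bound in (1).

Let $b\geq3s$, $T_b:=T\cap[0,b]$ and $N:=N(b)$. We may assume that $N>s$. Put $s':=\min T_b$. A small open neighbourhood $T'$ of $T_b$ is sum-free and is a finite union of intervals. Apply Theorem~\ref{thm:Freiman} to $nT'\cap\ZZ$, which contains even numbers for large $n$. Letting $n\to\infty$ and then shrinking $T'$, we find that $N\leq5b/12$ or $N\leq s'$.

Suppose that $N\leq s'$. As $T_b$ and $T_b+s$ are disjoint subsets of $[s',b+s]$, we have $3N\leq b+s$. As $T$ has measure at most $s$ in $[s',s'+2s]$, we have $N\leq s+(b-s'-2s)$, so $2N\leq b-s$. Adding gives $N\leq2b/5$, which proves (1).

By (1), the function $N(b)-5b/12$ can be positive only on $(12s/7,12s/5)$, and its positive part has integral at most $2s^2/35$. Its integral over $[0,s]$ is $-5s^2/24$, and its integral over $[12s/5,3s]$ is at most $-3s^2/40$. If $[b_1,b_2]$ meets $(12s/7,12s/5)$, then it contains one of these two intervals. This proves (2).
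\end{proof}

Let $\Delta$ be the triangle with vertices
\[v_1=(3,-1),\qquad v_2=(-3,2),\qquad v_3=(3,2)=4v_1+3v_2.\]
It has area $9$, of which the strip $1<y\leq2$ contains $5$. We show that only nearby choices of $L$ and $s$ can compete with this strip.

\begin{lem}\label{lem:triangle}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $L$ be linear, and let $T\subseteq L(\Delta)$ be compact and sum-free with $|\Delta\cap L^{-1}(T)|\geq5-\delta$. Then, after scaling $L$ and $T$ by a common non-zero factor, $L=y-mx$ with $|m|<\varepsilon$, and $|s-1|<\varepsilon$.
\end{lem}
\begin{proof}
Let $t_1\leq t_2\leq t_3$ be the values of $L$ at the vertices. Scale so that $t_3-t_1=3$ and $t_2\geq0$. Then $t_3\geq L(v_3)\geq4t_1+3t_2$, which says that $\beta:=(t_2+t_3)/2\leq2$. Put $\rho:=(t_3-t_2)/3\in[0,1]$ and
\[b=b(\xi):=t_2+\rho\xi=\beta+\rho(\xi-3/2),\qquad0\leq\xi\leq3.\]
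The image of area on $\Delta$ under $L$ has a tent-shaped density of height $6$. This density is at least $6-2\xi$ on the interval $[b-\xi,b]$. Hence $|\Delta\cap L^{-1}(T)|=2\Phi$, where
\[\Phi:=\int_0^3|T\cap[b-\xi,b]|\,d\xi\leq\int_0^3\big(\min(\xi,N(b))+N^-(\xi-b)\big)\,d\xi.\]
By Lemma~\ref{lem:N}(2), $\int_0^3N^-(\xi-b)\,d\xi\leq\frac5{12}\int_0^3(\xi-b)_+\,d\xi$. We consider three cases.

\medskip\noindent\underline{Case 1: $t_3\leq8/5$.} The expression $\min(\xi,b/2)+\frac5{12}(\xi-b)_+$ is non-decreasing in $b$. Integrating it with $b=8/5$ gives $\Phi\leq\frac{52}{25}+\frac{49}{120}<2.49$.

\medskip\noindent\underline{Case 2: $t_3\geq3s$.} On $[0,1/2]$, use $\min(\xi,N(b))+\frac5{12}(\xi-b)_+\leq\xi$. On $[1/2,3]$, apply Lemma~\ref{lem:N}(2) to $N(b)$. This gives
\[\Phi\leq\frac18+\frac5{12}\int_{1/2}^3\max\big(\xi,\,2+\rho(\xi-3/2)\big)\,d\xi.\]
The integral is convex in $\rho$, and equals $11/2$ at $\rho=0$ and $45/8$ at $\rho=1$. So $\Phi\leq79/32<2.49$.

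\medskip\noindent\underline{Case 3: $8/5\leq t_3\leq3s$.} Here $8/15\leq s\leq7/2$, and both $b$ and $\xi-b$ are at most $3s$. Therefore
\[\Phi\leq\Psi(s,\beta,\rho):=\int_0^3\big(\min(\xi,G(b))+G(\xi-b)\big)\,d\xi.\]
We claim that $\Psi\leq5/2$, with equality only if $(s,\beta,\rho)=(1,2,0)$.

Suppose that $s<1$. If one term of the integrand vanishes, the other is at most $\min(\xi,s)$. If neither does, their sum is at most $\xi-2s$. So the integrand is at most $\min(\xi,s)+(\xi-3s)_+$, and
\[\Psi\leq3s-\frac{s^2}2+\frac92(1-s)^2=\frac52-2(1-s)(2s-1)<\frac52.\]

Suppose that $s\geq1$. For $\xi\in[1,2]$ we have $b\geq\rho$, and so $G(b)+G(b+\rho)\leq b$. Thus the first term contributes at most $\int_0^1\xi\,d\xi+\int_1^2b\,d\xi=1/2+\beta$. The second term is at most $(\xi-b-1)_+$. This is convex in $\xi$, vanishes for $\xi\leq1$, and equals $(2-t_3)_+\leq2-\beta$ at $\xi=3$. It therefore contributes at most $2-\beta$, and $\Psi\leq5/2$. Equality requires $G(b(1))\geq1$, that is, $\beta-\rho/2\geq s+1$. This forces $(s,\beta,\rho)=(1,2,0)$, proving the claim.

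\medskip
The function $\Psi$ is continuous on the compact set of parameters in Case 3. Hence, for small $\delta$, the tuple $(s,t_1,t_2,t_3)$ is close to $(1,-1,2,2)$. The relation $v_3=4v_1+3v_2$ then forces $L(v_1)=t_1$, so $L$ is close to the coordinate function $y$. A further scaling gives the result.
\end{proof}

\subsection{The quadrilateral}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(2)]
Let $\eta>0$ be sufficiently small, and put
\[h(x):=2-\eta(1-x)_+,\qquad K:=\{(x,y)\in\Delta:y\leq h(x)\}.\]
This is a convex quadrilateral with lower edge on the line $x+2y=1$, and $|K|\geq9-8\eta$.

We first show that $\SF(K)>|K|-4$. The set $S_0:=K\cap\{y>1\}$ is sum-free and has area $|K|-4$. If $v_1=p-q$ with $p,q\in\overline{S_0}$, then $q$ has second coordinate $2$, and hence first coordinate at least $1$. Then $p$ has first coordinate at least $4$, which is impossible. So a small neighbourhood $W$ of $v_1$ in $K$ is disjoint from $S_0-S_0$. Considering second coordinates shows that $S_0\cup W$ contains no other type of solution to $x+y=z$. It is therefore sum-free.

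It remains to show that every $S=K\cap L^{-1}(T)$ satisfies $|K\setminus S|\geq4$. Suppose not. By inner regularity, we may assume that $T$ is a compact subset of $L(K)$. By Lemma~\ref{lem:triangle}, we may assume that $L=y-mx$, with $(s,m)$ as close to $(1,0)$ as we wish. In particular, $L\leq3s$ on $K$, so $|T\cap(0,\infty)|\leq s$.

The set $S$ misses $K\cap\{|L|<s\}$. This region is the difference of two triangles with apex $v_1$, the second possibly empty. Its area is
\[M=\frac{(1+3m+s)^2-(1+3m-s)_+^2}{1+2m}\geq2s\mu,\qquad\text{where }\mu:=\frac{2(1+3m)}{1+2m}.\]
Over each $x\in[0,3]$, the points of $K$ with $L\geq s$ form a segment of length $h(x)-mx-s$, of which $S$ occupies at most $s$. So for any interval $V\subseteq[0,3]$,
\begin{equation}\label{eq:loss}
|K\setminus S|\geq M+\int_V(h(x)-mx-2s)\,dx.
\end{equation}

Suppose that $m\leq0$. Take $V=[1,3]$, so that the integral is $4-4m-4s$. If $s\leq1+3m$, then
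\[M\geq2s\mu=4s+\frac{4ms}{1+2m}\geq4s+4m.\]
If $s>1+3m$, then the second triangle is empty, and
\[M\geq\int_{-1}^3\Big(mx+s-\frac{1-x}2\Big)\,dx=4s+4m.\]
In both cases, \eqref{eq:loss} gives $|K\setminus S|\geq4$.

Suppose that $m>0$. Take $V$ with length $\mu$ and midpoint $2-7m$. Since $\mu\leq2+2m$, we have $V\subseteq[1-8m,3]$. Using $M\geq2s\mu$ in \eqref{eq:loss}, we get
\[|K\setminus S|\geq\int_V(h(x)-mx)\,dx\geq\mu(2-2m+7m^2)-32\eta m^2\geq4+m^2-32\eta m^2\geq4.\]
This is the required contradiction.
\end{proof}

\section{Concluding remarks}

Keevash and Lim \cite[Proposition~5.1]{KL26} gave convex bodies, in sufficiently high dimension, in which their linear constructions are not optimal. In fact this happens for a cube in every dimension $d\geq3$. Thus Theorem~\ref{thm:plane}(1) is special to the plane.

\begin{prop}
Let $d\geq3$ and $K=[2,5]^d$. No set $K\cap L^{-1}(T)$ with $L$ linear and $T$ sum-free has volume $\SF(K)$.
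\end{prop}
\begin{proof}
The solutions of $x+y=z$ in $K$ are the triples $(2\cdot\ones+p,\ 2\cdot\ones+q,\ 5\cdot\ones-r)$ with $p,q,r\in Q$ and $p+q+r=\ones$. None of them meets $R:=K\setminus([2,3]^d\cup[4,5]^d)$. So if $S=K\cap L^{-1}(T)$ is optimal, it contains almost all of $R$. Since $\inte R$ is connected, $S$ then contains almost all of the convex hull of $R$. In particular, it contains almost all of
\[W:=\{x\in K:2d+1<\ones^Tx<5d-1\}.\]
If $d\geq4$, then the solution with $p=q=r=\ones/3$ lies in $\inte W$. Perturbing it gives a solution in $S$, a contradiction.

If $d=3$, then each interior point of $K\setminus W$ lies in a solution whose other two points are in $\inte W$: take the other two of $p,q,r$ to be equal. So $S=W$ up to a null set, and $|K\setminus S|=1/3$. But $|H_u\setminus H_{2u}|$ has value $2/3$ and derivative $1/2$ at $u=1$, so $c_3>2/3$. By Corollary~\ref{cor:cube}, $\tau(K)=1-c_3<1/3$, a contradiction.
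\end{proof}

The sum-free subsets that we constructed in the quadrilaterals of Theorem~\ref{thm:plane}(2) have density close to $5/9$. We do not know whether there are denser examples.

\begin{prob}
If a convex body $K\subset\RR^2$ satisfies $\SF(K)>\frac59|K|$, must it have a largest sum-free subset that is a union of parallel strips?
\end{prob}

Theorem~\ref{thm:main} has no error term for finite sets. It applies, for instance, to the problem of Erd\H os and Kleitman on sum-free subsets of $\{0,1\}^d$, solved for large $d$ by Frankl and Kupavskii \cite{FK19}. It would therefore be interesting to have an exact discrete form of Theorem~\ref{thm:BM}. Our method needs the region to lie in a cone, and does not address the conjecture of Ghosal and Tsarev \cite{GT26} that $\SF(K)\leq|K|/2$ for every convex body symmetric about the origin.

\begin{thebibliography}{99}
\bibitem{BL91} B. Bollob\'as and I. Leader, Compressions and isoperimetric inequalities, \emph{J. Combin. Theory Ser. A} 56 (1991), 47--62.
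\bibitem{BL96} B. Bollob\'as and I. Leader, Sums in the grid, \emph{Discrete Math.} 162 (1996), 31--48.
\bibitem{C05} P. J. Cameron, Research problems from the 19th British Combinatorial Conference, \emph{Discrete Math.} 293 (2005), 313--320.
\bibitem{ER17} C. Elsholtz and L. Rackham, Maximal sum-free sets of integer lattice grids, \emph{J. Lond. Math. Soc.} 95 (2017), 353--372.
\bibitem{FK19} P. Frankl and A. Kupavskii, Partition-free families of sets, arXiv:1706.00215.
\bibitem{F92} G. A. Freiman, On the structure and the number of sum-free sets, \emph{Ast\'erisque} 209 (1992), 195--201.
\bibitem{GT26} A. Ghosal and D. Tsarev, On the largest size of sum-free sets in symmetric regions, arXiv:2607.07991.
\bibitem{G100} B. Green, 100 open problems, manuscript.
\bibitem{KL26} P. Keevash and J. Lim, On the largest sum-free subset of the lattice cube, arXiv:2605.00816.
\bibitem{K84} H. G. Kellerer, Duality theorems for marginal problems, \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 399--432.
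\bibitem{KT14} A. Khovanskii and V. Timorin, On the theory of coconvex bodies, arXiv:1308.1781.
\bibitem{LS23} S. Lepsveridze and Y. Sun, Size of the largest sum-free subset of $[n]^3$ and $[n]^4$, arXiv:2311.18289.
\bibitem{MR14} E. Milman and L. Rotem, Complemented Brunn--Minkowski inequalities and isoperimetry for homogeneous and non-homogeneous measures, \emph{Adv. Math.} 262 (2014), 867--908.
\bibitem{T18} T. Tran, On the structure of large sum-free sets of integers, arXiv:1705.02584.
\bibitem{WW16} B. Wang and R. Wang, Joint mixability, \emph{Math. Oper. Res.} 41 (2016), 808--826.
\end{thebibliography}

\end{document}
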